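\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\fix}{\mathsf f}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{\LARGE The evolutionarily stable mutation rate of a finite
population in a fluctuating environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification.} {\tt 92D15} (Primary)
{\tt 60J70, 60K37} (Secondary).}
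\footnotetext{\emph{Keywords and phrases.} Fleming-Viot process, modifier
theory, fixation probability, Leigh's rule, soft sweep, Lyapunov exponent}}

\begin{abstract}
We determine which mutation rate evolves in a population of size $N$ when
selection changes its direction at random times. A modifier locus sets the
mutation rate at a second locus, whose two types have fitness $\pm\sigma$, and
the favoured type is redrawn at rate $\gamma$. Whenever $N(\sigma+\gamma)$ is
large, fixation probabilities direct the mutation rate towards
$\vt^*=\gamma\,\Upsilon(\sqrt{\sigma^2+\gamma/N}/\gamma)$, for an explicit
function $\Upsilon$. No other relation between the three parameters is assumed.
In slow environments this is Leigh's rule $\vt^*\sim\gamma$. In fast
environments it is a square-root law, $\vt^*\sim\sqrt{\sigma^2+\gamma/N}$. For
any finite number of types and modifier alleles under strong selection, we
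derive a jump-diffusion limit. It shows that, at every population size, the
allele which mutates at the transition rates of the environment is favoured
against any set of competitors.
\end{abstract}

\section{Introduction}
Mutation rates are heritable, and so they evolve. An allele which changes the
mutation rate need not have a fitness effect of its own, since it shares the
fate of the mutations it causes. For an infinite population at equilibrium in a
constant environment, this indirect selection favours lower rates
\citep{Liberman1986}. If the environment keeps changing, mutations are also
needed to keep up with it. The basic question is where the two effects balance.

The classical answer is the rule of \cite{Leigh1970}: the mutation rate should
equal the rate of environmental change. \cite{Ishii1989} showed that under
complete linkage the stable rate maximizes the long-term growth rate, and that
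it obeys Leigh's rule if selection is strong; see also \cite{Lachmann1996} and
\cite{Liberman2011}. \cite{Kussell2005} extended the rule to many types, where
the optimal switching rates copy those of a slow environment. For a two-state
Markov environment of arbitrary speed, \cite{Hufton2018} gave an integral
formula for the growth rate and maximized it numerically, and
\cite{Monmarche2024} obtained general expansions for slow and for fast
environments. These results neglect genetic drift.

In a finite population, a modifier has to be judged by its fixation
probability, and much less is known. \cite{Andre2006} and \cite{Wylie2009} use
approximations in which sweeps are instantaneous, and \cite{King2007} treat
one-way switching into a rare environment. A rigorous framework was set up by
\cite{BHP2019}, who constructed a Fleming-Viot process with a mutation modifier
and fluctuating selection, related to the diffusion of \cite{Gillespie1981}.
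They let the environment become infinitely fast and computed the fixation
probability to first order in $\sigma^2/\gamma$. For a population starting in
mutational balance, the higher of two rates is then always favoured, so their
expansion does not say where the increase stops.

We answer this question for their two-type model with unbiased mutation, without
passing to their limit. Section~\ref{sec2} treats strong selection with finitely
many types. Theorem~\ref{T1} gives a limit process for the modifier frequencies,
and shows that the rule of Leigh and of Kussell and Leibler holds exactly in the
presence of genetic drift. In Section~\ref{sec3} we turn to two types.
Theorem~\ref{T2} states that the growth rate of an infinite population is
strictly unimodal in the mutation rate for all parameters. We write its
maximizer as $\gamma\Upsilon(\sigma/\gamma)$. Our main result,
Theorem~\ref{T3}, says that a finite population evolves towards the same rate,
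but with
\[
\sigma\quad\text{replaced by}\quad\sqrt{\sigma^2+\gamma/N}.
\]
It holds uniformly as $N(\sigma+\gamma)\to\infty$. Thus one formula covers
populations which wait for each beneficial mutation, recurrent soft sweeps,
nearly deterministic dynamics, and the fast environments of \cite{BHP2019}.

\begin{remark}[Notation]
For a finite set $E$, we write $\mathcal P(E)$ for the simplex of probability
vectors on $E$. Throughout, $\eta:=1/N$. Our proofs consider sequences of
parameters, whose index we suppress. Then $c,C\in(0,\infty)$, and the constants
in $O(\cdot)$ and $\asymp$, do not depend on this index, and inequalities are
asserted from some index on. In proofs, the \emph{drift} of a semimartingale is
the density of its compensator, and genetic drift is called resampling.
\end{remark}

\section{A Fleming-Viot system with mutation modifier and strong selection}
\label{sec2}
An individual carries an allele $a$ at the modifier locus and a type $i$ at the
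selected locus. There is no recombination, and the modifier does not mutate. The
state of the environment is the type which is currently fittest.

\begin{remark}[Assumptions and parameters]
Let $\mathcal A$ (modifier alleles) and $\mathcal B$ (types) be finite sets. For
$a\in\mathcal A$ and $i\ne j$ in $\mathcal B$, let
\begin{align*}
N>0,\ \sigma>0&\qquad\text{(population size, selection intensity)},\\
u^a_{ij}>0&\qquad\text{(mutation rate from $i$ to $j$ under allele $a$)},\\
g_{ij}>0&\qquad\text{(rate at which the environment jumps from $i$ to $j$)},
\end{align*}
and $u^a_i:=\sum_{j\neq i}u^a_{ij}$. In environment $e\in\mathcal B$, type $i$
has fitness $\sigma z_e(i)$, where $z_e(e)>z_e(i)$ for all $i\ne e$.
\end{remark}

\begin{definition}[The process and its equilibrium start]\label{def:X}
Let $(X,Z)$ be the Markov process on
$\mathcal P(\mathcal A\times\mathcal B)\times\mathcal B$ with generator
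$G=\eta G^{\rm res}+G^{\rm mut}+\sigma G^{\rm sel}+G^{\rm env}$, where
\begin{align*}
G^{\rm res}&=\frac12\sum_{ai,bj}x_{ai}(\delta_{ai,bj}-x_{bj})\partial_{ai}\partial_{bj},
&G^{\rm mut}&=\sum_a\sum_{i\ne j}x_{ai}u^a_{ij}(\partial_{aj}-\partial_{ai}),\\
G^{\rm sel}&=\sum_{ai}x_{ai}\Big(z_e(i)-\sum_{bj}x_{bj}z_e(j)\Big)\partial_{ai},
&G^{\rm env}F(x,e)&=\sum_{j\ne e}g_{ej}(F(x,j)-F(x,e)).
\end{align*}
Put $X_a:=\sum_iX_{ai}$. We say that the process \emph{starts in equilibrium}
with frequencies $(x_a)\in\mathcal P(\mathcal A)$ if $X_{ai}(0)=x_a\pi_i$, where
the law of $(\pi,Z_0)$ is stationary for a population which carries only one of
the alleles, the \emph{resident}.
\end{definition}

\noindent
Given $Z$, the process $X$ is a Wright-Fisher diffusion between the jumps of
$Z$. It is well defined and Feller by Theorem~8.2.8 of \cite{EthierKurtz86}.
Stationary laws exist by compactness.

\begin{lemma}\label{l:fix}
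For each $a$, we have $\E\int_0^\infty X_a(1-X_a)\,dt<\infty$, with a bound
depending only on $\eta,\sigma$ and $z$. Almost surely, $X_a(t)$ converges to $0$
or to $1$.
\end{lemma}

\begin{proof}
The quadratic variation of $X_a$ has density $\eta X_a(1-X_a)$, and its drift is
at most $C\sigma X_a(1-X_a)$ in absolute value. Hence
$Ge^{kx_a}\ge x_a(1-x_a)$ for large $k$, which gives the bound. So both parts of
the semimartingale $X_a$ converge, and the limit must be $0$ or $1$.
\end{proof}

\noindent
We write $\fix_a:=\Prob(X_a(\infty)=1)$, and call $a$ \emph{favoured} if
$\fix_a$ exceeds its neutral value $x_a$.

\begin{definition}[The limit process]
Let $(\xi,Z)$ be the following process on
$\mathcal P(\mathcal A)\times\mathcal B$. While $Z=i$, the vector $\xi$ is a
Wright-Fisher diffusion with resampling rate $\eta$ and no mutation, in which $a$
has fitness $-u^a_i$. When $Z$ jumps from $i$ to $j$, the vector $\xi$ is redrawn
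from the Dirichlet distribution with parameters
$(2Nu^a_{ij}\xi_a)_{a\in\mathcal A}$. Zero coordinates stay zero.
\end{definition}

\begin{theorem}[Strong selection and the matching rule]\label{T1}
Start in equilibrium with all $x_a>0$, and let $\sigma\to\infty$. The parameters
$g$ and $z$ are fixed, while $N$, $u^a_{ij}$ and $x_a$ are fixed or converge to
positive finite limits, which we denote by the same symbols.
\begin{enumerate}
\item The finite-dimensional distributions of $(X_a)_{a\in\mathcal A}$ converge
to those of $\xi$, where $\xi(0)=(x_a)$. Moreover,
$\fix_a\to\Prob(\xi_a(\infty)=1)$.
\item With $\bar u_{ij}:=\sum_b\xi_bu^b_{ij}$, the drift of $\xi_a$ on $\{Z=i\}$
is
\begin{equation}\label{eq:drift}
\xi_a\sum_{j\ne i}(u^a_{ij}-\bar u_{ij})\Big(\frac{g_{ij}}{\bar u_{ij}}-1\Big).
\end{equation}
If $u^a=g$, then $\xi_a$ is a submartingale. If in addition $u^b\ne g$ for some
$b$, then $\lim\fix_a>x_a$.
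\end{enumerate}
\end{theorem}

\begin{remark}[Origin of the two mechanisms]
Between changes of the environment, each mutation is deleterious and is removed
at once. After a change, the new fittest type sweeps from many mutational
origins. That such soft sweeps have Ewens, and hence Dirichlet, statistics is due
to \cite{Pennings2006}; see also \cite{Hermisson2008}. The mean
$u^a\xi_a/\bar u$ of a jump appears as a heuristic in \cite{Wylie2009}. The
submartingale property is an analogue of the competitive optimality of
proportional betting \citep{Bell1980}. Note that $N$ does not appear in
\eqref{eq:drift}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $p$ be the frequency of the type $Z_t$, and $q=1-p$. Let
$c_0=\min_{i\ne e}(z_e(e)-z_e(i))$ and $L=4\eta/c_0$. Between jumps of $Z$, the
drift of $p$ is at least $c_0\sigma pq+cq-Cp$, and its quadratic variation has
density $\eta pq$. It follows that
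$G\log(p+L/\sigma)\ge c\sigma q-C\log\sigma$. In equilibrium the left side has
mean zero, so $\E[q(0)]\to0$. In Steps 1 and 2 we condition on the path of $Z$.

\smallskip\noindent\emph{Step 1: Constant environment $i$.}
Put $w=q/p$ and $\tau=\inf\{t:\sigma p\le L\}$. Before $\tau$, the drift of $w$
is at most $-c_0\sigma w+C(1+w)+\eta w/p\le-c_0\sigma w/2+C$. Therefore
\begin{equation}\label{eq:w}
\E[w_{t\wedge\tau}]+\frac{c_0\sigma}2\,\E\int_0^{t\wedge\tau}w\,dr\le w_0+Ct,
\qquad
\E[w_t;t<\tau]\le w_0e^{-c_0\sigma t/2}+\frac C\sigma .
\end{equation}
Assume $w_0=o(\sigma)$. Since $w_\tau=\sigma/L-1$, we get $\Prob(\tau\le t)\to0$.
Also, $\int_0^tw\,dr\to0$ and $q_t\to0$ in probability for $t>0$. The modifier
frequencies $\alpha_a=X_{ai}/p$ within the fittest type have drift and
covariation density
\[
-\alpha_a\Big(u^a_i-\sum_b\alpha_bu^b_i\Big)+O(w)
\qquad\text{and}\qquad
\eta(1+w)\alpha_a(\delta_{ab}-\alpha_b).
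\]
If $\alpha(0)$ converges, then $\alpha$ is tight with continuous limits, and each
limit solves the well-posed martingale problem of $\xi$ in environment $i$.
Finally, $|X_a-\alpha_a|\le q$.

\smallskip\noindent\emph{Step 2: A jump from $i$ to $j$ at time $t_1>0$.}
Fix $M\ge1$, and use the time variable $r=\sigma(t-t_1)\in[-M,M]$. Let $Q$ be
$\sigma$ times the total frequency of all types other than $i$. By
\eqref{eq:w}, every weak limit of $Q(-M)$ has mean at most $C$, uniformly in $M$.
The drift of $Q$ in the time $r$ is at most $C(1+Q)$, so $\sup_{|r|\le M}Q$ is
tight. Consequently $X_{ai}$ changes by $o(1)$ in this window. Call its limiting
value $\xi_a$. The processes $Y_a=\sigma X_{aj}$ are then tight. Given the past
up to $r=-M$, each limit solves
\[
dY_a=\big(k(r)Y_a+u^a_{ij}\xi_a\big)dr+\sqrt{\eta Y_a}\,dB_a
\]
with independent Brownian motions $B_a$. Here $k(r)=-k_-:=z_i(j)-z_i(i)<0$ for
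$r<0$, and $k(r)=k_+:=z_j(j)-z_j(i)>0$ for $r>0$.

By the branching property, $Y_a(M)=Y_a'+Y_a''$, where $Y'_a$ descends from
immigrants and $Y''_a$ from $Y_a(-M)$. The $Y'_a$ are independent Gamma variables
with shapes $2Nu^a_{ij}\xi_a$ and the common scale
\[
\frac\eta2\int_{-M}^M\exp\Big(\int_r^Mk\Big)dr\ge ce^{k_+M},
\qquad\text{while}\qquad
\E[Y''_a]\le Ce^{(k_+-k_-)M}.
\]
The sum of the shapes is bounded below. So as $M\to\infty$, we have
$\sum_aY_a(M)\to\infty$ in probability, and the normalized vector $Y(M)$ has
asymptotically the required Dirichlet law, given the past. By a diagonal
argument, the same holds before the limit for some $M=M_\sigma\to\infty$ with
$M_\sigma=o(\sigma)$. At time $t_1+M_\sigma/\sigma$, Step~1 applies again in
environment $j$. Induction over the jumps of $Z$ gives convergence of the
finite-dimensional distributions, and $q_t\to0$ for each fixed $t$.

\smallskip\noindent\emph{Step 3: Fixation probabilities.}
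Let $y=1-X_a$, and start from states with $q\to0$ and $y\le\varepsilon$. In a
constant environment, the drift of $y$ is at most $\zeta y$, where
$\zeta=C\sigma q$. Hence $\tilde y=y\exp(-\int_0^\cdot\zeta)$ is a
supermartingale. Let $T$ be the first time at which $y=1/2$ or
$\int_0^\cdot\zeta=1$, and let $T_0$ be the time at which $y$ is absorbed at $0$.
By \eqref{eq:w} and the maximal inequality,
$\Prob(T\le t)\le 2e\varepsilon+Ct+o(1)$. Before $T$, the quadratic variation of
$\tilde y$ has density at least $\eta\tilde y/6$. So $\sqrt{\tilde y}$ has drift
at most $-\eta/48$ before $T\wedge T_0$, and
$\E[T\wedge T_0]\le48\sqrt\varepsilon/\eta$. Take $t=\varepsilon^{1/4}$. The
environment jumps before $t$ with probability $O(t)$. Thus $a$ fixes with
probability at least $1-C\varepsilon^{1/4}-o(1)$.

The process $\xi$ is absorbed in a vertex almost surely, because this happens
with probability bounded below in every unit interval without jumps. By Step~2
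and the Markov property at a large fixed time,
$\liminf\fix_a\ge\Prob(\xi_a(\infty)=1)$ for each $a$. These limits sum to one,
which proves 1.

\smallskip\noindent\emph{Step 4: The drift.}
The diffusion contributes $\xi_a\sum_{j\ne i}(\bar u_{ij}-u^a_{ij})$, and the
jumps contribute $\xi_a\sum_{j\ne i}g_{ij}(u^a_{ij}/\bar u_{ij}-1)$. This is
\eqref{eq:drift}. For $u^a=g$ it equals
$\xi_a\sum_{j\ne i}(g_{ij}-\bar u_{ij})^2/\bar u_{ij}\ge0$. Suppose that
$u^b_{ij}\neq g_{ij}$. With positive probability $Z_0=i$, and then $\bar u_{ij}$
has strictly increasing quadratic variation near time $0$. In particular it is
not constantly equal to $g_{ij}$, so $\E[\xi_a(\infty)]>x_a$.
\end{proof}

\section{The stable mutation rate for two bi-allelic loci}\label{sec3}
From now on, $\mathcal A=\{\ell,h\}$ and $\mathcal B=\{0,1\}$. An individual with
allele $a$ redraws its type uniformly at rate $\vt_a$, where
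$0<\vt_\ell<\vt_h$. The environment is redrawn uniformly at rate $\gamma$. Thus
$u^a_{01}=u^a_{10}=\vt_a/2$ and $g_{01}=g_{10}=\gamma/2$. The two fitness values
are $\pm\sigma$. This is system (3.1) of \cite{BHP2019} with unbiased mutation.

It is convenient to label the currently fitter type by $+$ and the other one by
$-$. We write
\[
x=X_h,\qquad y=X_\ell,\qquad p=X_{h+}+X_{\ell+},\qquad q=1-p,\qquad m=p-q,
\]
and $x_0,y_0$ for the initial values of $x,y$. The labels $\pm$ are exchanged at
rate $\gamma/2$. In between,
\begin{equation}\label{eq:sde}
\begin{aligned}
dX_{a+}&=\big(2\sigma qX_{a+}+\tfrac12\vt_a(X_{a-}-X_{a+})\big)dt+dM_{a+},\\
dX_{a-}&=\big(-2\sigma pX_{a-}+\tfrac12\vt_a(X_{a+}-X_{a-})\big)dt+dM_{a-},
\end{aligned}
\end{equation}
with the resampling martingales $M_{a\pm}$. Multiplying
$\eta,\sigma,\gamma,\vt_\ell,\vt_h$ by a common factor only changes the unit of
time.

For $\eta=0$ and a single mutation rate $\vt$, we have
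$\dot m=\sigma(1-m^2)-\vt m$, and $m$ changes its sign at rate $\gamma/2$. In the
variable $l=\log(p/q)$ the flow is $\dot l=2\sigma-\vt\sinh l$, a strict
contraction. So the stationary law is unique, and
\[
\Lambda(\vt):=\sigma\E[m]
\]
is the long-term growth rate. For $r\in(0,1)$ and $\nu>0$, let $\E_{r,\nu}$
denote expectation under the probability density on $(0,1)^2$ proportional to
\begin{equation}\label{eq:dens}
(ww')^{\nu-1}\omega_r(w,w'),\qquad
\omega_r(w,w'):=\frac1{1-r^2ww'}\sqrt{\frac{(1-w)(1-w')}{(1-r^2w)(1-r^2w')}},
\end{equation}
and put
\[
\Psi(r,\nu):=\E_{r,\nu}\big[2r^2(w+w')-(1-r)(1-r^3ww')\big].
\]

\begin{theorem}[The growth rate is unimodal]\label{T2}
There is a continuous function $\Upsilon:(0,\infty)\to(0,\infty)$ such that, for
all $\sigma,\gamma,\vt>0$, the derivative $\Lambda'(\vt)$ has the sign of
$\gamma\Upsilon(\sigma/\gamma)-\vt$. It is given by
$\Upsilon(\lambda)=\lambda(1-r)/\sqrt r$, where $r$ is the unique root in $(0,1)$
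of
\[
\Psi\Big(r,\frac{\sqrt r}{2\lambda(1+r)}\Big)=0 .
\]
Moreover, $\Upsilon(\lambda)/\lambda\to1$ as $\lambda\to0$, and
$\Upsilon(\lambda)\to1$ as $\lambda\to\infty$.
\end{theorem}

\noindent
For a population of size $N$, we now define
\begin{equation}\label{eq:star}
\vt^*:=\gamma\,\Upsilon\Big(\frac{\sqrt{\sigma^2+\gamma/N}}{\gamma}\Big).
\end{equation}

\begin{theorem}[The evolutionarily stable mutation rate]\label{T3}
For each $\varepsilon\in(0,1/2)$ there is $M<\infty$ with the following property.
Assume that
\[
N(\sigma+\gamma)\ge M,\qquad
\varepsilon\le x_0\le1-\varepsilon,\qquad
\varepsilon\vt^*\le\vt_\ell,\qquad
(1+\varepsilon)\vt_\ell\le\vt_h\le\vt^*/\varepsilon,
\]
and start in equilibrium, with either allele as the resident. Then
\begin{equation}\label{eq:T3}
\fix_h>x_0\quad\text{if }\ \vt_h\le(1-\varepsilon)\vt^*,
\qquad\qquad
\fix_h<x_0\quad\text{if }\ \vt_\ell\ge(1+\varepsilon)\vt^*.
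\end{equation}
If also $N\gamma\ge\varepsilon$, then \eqref{eq:T3} holds without the factors
$1\mp\varepsilon$. In this case, an allele with rate $\vt^*$ is favoured against
each of the competitors above.
\end{theorem}

\noindent
The last sentence of Theorem~\ref{T2} makes \eqref{eq:star} explicit at both
ends.

\begin{corollary}[Leigh's rule and the square-root law]\label{cor}
The stable rate in Theorem~\ref{T3} satisfies
\[
\vt^*\sim\gamma\quad\text{if }\ \frac{\gamma}{\sigma+1/N}\to0,
\qquad\qquad
\vt^*\sim\sqrt{\sigma^2+\gamma/N}\quad\text{if }\
\frac{\gamma}{\sigma+1/N}\to\infty .
\]
\end{corollary}

\begin{remark}[Comparison with \cite{BHP2019}]
In our notation, their limit is $N=1$, $\sigma=k\sigma_0/2$ and
$\gamma=k^2\gamma_0$ with $k\to\infty$. Then
$\vt^*\sim k\sqrt{\sigma_0^2/4+\gamma_0}$, for all $\sigma_0,\gamma_0>0$. Their
mutation rates are bounded, and so lie far below $\vt^*$. This is consistent with
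their finding that the higher rate is favoured.

Formula \eqref{eq:fast} below explains the square root. Mutation erases the
adaptation gained since the last change of the environment, at a cost of order
$\sigma^2\vt/\gamma^2$. It also damps the fluctuations of the type composition
among the carriers of an allele, whose variance is of order
$(\sigma^2/\gamma+1/N)/\vt$. Fluctuating selection penalizes this variance at
rate $\sigma^2/\gamma$, whether it comes from selection or from resampling. In
particular, if $N\sigma^2\ll\gamma$ and $N\gamma\gg1$, then
$\vt^*\sim\sqrt{\gamma/N}$ does not depend on the strength of selection.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{T3} gives the direction of selection, not its strength. It concerns
alleles at a positive initial frequency whose rates are within a fixed, arbitrary
factor of $\vt^*$. We make no claim about single mutant copies or biased
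mutation. The assumption that $N(\sigma+\gamma)$ is large cannot be dropped; see
Remark~\ref{rem:sharp}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T2}]
Define $r\in(0,1)$ by $\vt=\sigma(1-r)/\sqrt r$, and let
$\nu=\gamma\sqrt r/(2\sigma(1+r))$. For fixed $\sigma$ and $\gamma$, both $r$ and
$\nu$ are strictly decreasing in $\vt$.

\smallskip\noindent\emph{Step 1: $\Lambda'(\vt)$ has the sign of $\Psi(r,\nu)$.}
Put $b(m)=\sigma(1-m^2)-\vt m$ and $w(m)=(1-m^2/r)/(1-rm^2)$ for
$|m|\le\sqrt r$. Then $b(m)b(-m)=\sigma^2(1-m^2/r)(1-rm^2)$. The function
$f=w^\nu/b$ satisfies $(bf)'(m)=\frac\gamma2(f(-m)-f(m))$, and $bf$ vanishes at
$\pm\sqrt r$. So $f$ is proportional to the stationary density, as found by
\cite{Hufton2018}.

The moments $\mu_j=\E[m^j]$ form a vector $\mu\in\ell^2(\{1,2,\dots\})$, and
stationarity gives
\[
\Big(\vt+\frac\gamma j1_{\{j\text{ odd}\}}\Big)\mu_j=\sigma(\mu_{j-1}-\mu_{j+1}),
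\qquad j\ge1,\quad\mu_0=1.
\]
We write this as $(\vt+T)\mu=\sigma e_1$. The bounded operator $T$ does not
depend on $\vt$, and is the sum of a non-negative diagonal and an antisymmetric
operator. Hence $\vt+T$ is invertible, and
$\Lambda=\sigma^2\langle e_1,(\vt+T)^{-1}e_1\rangle$. Since $T^*=STS$ with
$S=\mathrm{diag}((-1)^{j+1})$, we obtain, for an independent copy $m'$ of $m$,
\[
-\Lambda'(\vt)=\langle S\mu,\mu\rangle
=\E\Big[\frac{mm'}{1+mm'}\Big]
=\E\Big[\frac{mm'-m^2m'^2}{1-m^2m'^2}\Big].
\]
Let $t=m^2$. From the form of $f$, we have $\E[m\mid t]=\vt t/(\sigma(1-t))$, and
$w=w(m)$ has a density on $(0,1)$ proportional to $w^{\nu-1}(1-t)t^{-1/2}$. So
$-\Lambda'$ is a positive multiple of
\[
\int_0^1\!\!\int_0^1(ww')^{\nu-1}\sqrt{tt'}\;
\frac{\vt^2/\sigma^2-(1-t)(1-t')}{1-tt'}\,dw\,dw'.
\]
Here $t=r(1-w)/(1-r^2w)$ and $1-t=(1-r)(1+rw)/(1-r^2w)$. With
$D=(1-r^2w)(1-r^2w')$, the denominator of the fraction is
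$(1-r^2)(1-r^2ww')/D$, and its numerator is
\[
\frac{(1-r)^2}{rD}\big((1-r)(1-r^3ww')-2r^2(w+w')\big).
\]
Thus the integral is a positive multiple of $-\Psi(r,\nu)$.

\smallskip\noindent\emph{Step 2: Monotonicity.}
The logarithm of \eqref{eq:dens} has a non-negative mixed derivative in $(w,w')$.
By the FKG inequality \citep{KarlinRinott1980}, any two bounded, coordinatewise
increasing functions are then non-negatively correlated. If $r_2\ge r_1$ and
$\nu_2\ge\nu_1$, the ratio of the densities for $(r_2,\nu_2)$ and $(r_1,\nu_1)$
is such a function. So expectations of increasing functions increase with $r$ and
$\nu$. The integrand in the definition of $\Psi$ is increasing in $w$ and $w'$,
and strictly increasing in $r$. Hence $\Psi(r,\nu)$ is strictly decreasing in
$\vt$. It tends to $-1$ as $r\to0$. It is positive for $r$ near $1$, because
$\E_{r,\nu}[w]$ increases with $r$. This gives the unique root, which depends
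continuously on $\lambda=\sigma/\gamma$.

\smallskip\noindent\emph{Step 3: The two limits.}
Let $\lambda\to0$ with $\vt=a\sigma$. Then $r$ is fixed and $\nu\to\infty$, so
$(w,w')\to(1,1)$ in probability. Since $r+1/r=a^2+2$,
\[
\Psi\to4r^2-(1-r)(1-r^3)=r^2(1-a^2)(4+a^2).
\]
Now let $\lambda\to\infty$ with $\vt=a\gamma$. Then $1-r\sim a/\lambda$ and
$\nu\sim1/(4\lambda)$. We have $\omega_r\le1/(1-ww')$, which is integrable, and
$\omega_r(w,w')\to1$ as $r\to1$ and $w'\to0$, locally uniformly in $w<1$. As
$\nu w^{\nu-1}dw$ converges weakly to $\delta_0$, the integral of \eqref{eq:dens}
is asymptotic to $\nu^{-2}$, and its integral against $w$ is asymptotic to
$\nu^{-1}$. Hence $\E_{r,\nu}[w]\sim\nu$ and $\lambda\Psi\to1-a$. In both cases
the limit changes its sign at $a=1$.
\end{proof}

\begin{remark}[Techniques needed for the proof of Theorem~\ref{T3}]\label{rem:tech}
Theorem~\ref{T1} covers the case $N\gamma\asymp1$. The three propositions below
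cover the remaining ones. In each of them the process starts in equilibrium, and
$x_0,y_0\ge c$. Like \cite{BHP2019}, we express $\fix_h$ by time-integrated
moments. Put
\[
\I[F]:=\E\int_0^\infty F(X_t)\,dt,\qquad H:=\I[xy].
\]
By Lemma~\ref{l:fix}, $H<\infty$ and $\fix_h-x_0=\I[Gx]$. If $F$ is smooth, and
$|F|$ and $|GF|$ are bounded by a multiple of $xy$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\I[GF]=-\E[F(X_0)].
\end{equation}
We do not evaluate the integrals under neutrality. Instead, we estimate them
under the true dynamics.
\end{remark}

\begin{proposition}[Fast environments]\label{p:fast}
Let $\gamma=1$, $\lambda:=\sqrt{\sigma^2+\eta}\to0$ and
$\vt_\ell\asymp\vt_h\asymp\lambda$. Then
\begin{equation}\label{eq:fast}
\fix_h-x_0=\sigma^2(\vt_h-\vt_\ell)\Big[\frac{\eta H}{\vt_h\vt_\ell}
+\frac{2\sigma^2}{\vt_h+\vt_\ell}
\Big(\frac{\I[x^2y]}{\vt_h}+\frac{\I[xy^2]}{\vt_\ell}\Big)-H\Big]
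+O(\sigma^2\lambda^2H).
\end{equation}
\end{proposition}

\begin{proof}
Let $m_a=X_{a+}-X_{a-}$, so that $m=m_h+m_\ell$. A monomial
$\Phi=x^iy^jm_h^km_\ell^l$ has \emph{degree} $n=i+j+k+l$ and \emph{order}
$d=k+l$. By \eqref{eq:sde},
\begin{equation}\label{eq:mono}
G\Phi=\sigma(\mathcal D\Phi-nm\Phi)+\eta\Big(\Delta\Phi-\binom n2\Phi\Big)
-\big(k\vt_h+l\vt_\ell+1_{\{d\text{ odd}\}}\big)\Phi .
\end{equation}
Here $\mathcal D=m_h\partial_x+x\partial_{m_h}+m_\ell\partial_y+y\partial_{m_\ell}$.
The operator $\Delta$ sums over all pairs of factors, and replaces $xx$ and
$m_hm_h$ by $x$, and $xm_h$ by $m_h$. It acts likewise on $(y,m_\ell)$, and
replaces all other pairs by $0$. Thus selection changes the order by $\pm1$,
while $\Delta$ lowers the degree by one and the order by $0$ or $2$.

For the resident alone, \eqref{eq:mono} and stationarity give $\E[m^d]=O(\sigma)$
for odd $d$, by induction on $d$. They then give
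$\E[m^d]=O((\sigma^2+\eta)/\lambda)=O(\lambda)$ for even $d\ge2$. Note that
$|\E[\Phi(X_0)]|\le x_0y_0|\E[m(0)^d]|$ whenever $i+k\ge1$ and $j+l\ge1$. We only
use such monomials from now on, and only finitely many of them. They satisfy
$|\Phi|\le xy$, and all terms in \eqref{eq:mono} are again of this kind.

We apply \eqref{eq:dynkin} repeatedly. For odd $d$, induction on the degree gives
$\I[\Phi]=O(\sigma(H+x_0y_0))$. The equation for $\Phi=xy$ then reads
$x_0y_0=\eta H+O(\sigma^2(H+x_0y_0))$, so $x_0y_0=O(\lambda^2H)$. Using each
bound in the next one, we obtain
\begin{align*}
\I[\Phi]&=O(\sigma H)&&\text{for odd $d$},\\
\I[\Phi]&=O(\lambda H)&&\text{for even $d\ge2$},\\
\I[\Phi]&=O(\sigma\lambda H)&&\text{for $d=3$},\\
\I[\Phi]&=\sigma\I[x^{i+k}y^{j+l}]+O(\sigma\lambda H)&&\text{for $d=1$}.
\end{align*}
With these bounds, the equations for four monomials of order two become, up to
errors $O(\lambda^3H)$,
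\begin{align*}
2\vt_h\I[ym_h^2]&=2\sigma^2\I[x^2y]+\eta H,&
(\vt_h+\vt_\ell)\I[xm_hm_\ell]&=2\sigma^2\I[x^2y],\\
2\vt_\ell\I[xm_\ell^2]&=2\sigma^2\I[xy^2]+\eta H,&
(\vt_h+\vt_\ell)\I[ym_hm_\ell]&=2\sigma^2\I[xy^2].
\end{align*}
Finally, $Gx=\sigma(ym_h-xm_\ell)$, and $ym_h-xm_\ell$ vanishes at time $0$.
Subtracting the equations for $ym_h$ and $xm_\ell$ gives
\[
(1+\eta)\I[ym_h-xm_\ell]=-\vt_h\I[ym_h]+\vt_\ell\I[xm_\ell]
-2\sigma\I[ym_h^2+ym_hm_\ell-xm_hm_\ell-xm_\ell^2].
\]
The first two terms on the right sum to
$-\sigma(\vt_h-\vt_\ell)H+O(\sigma\lambda^2H)$. Inserting the four equations into
the last term yields \eqref{eq:fast}.
\end{proof}

\begin{proposition}[Weak resampling]\label{p:det}
Let $\gamma=2$, $\eta\to0$ and $s:=2\sigma\to s_\infty\in(0,\infty]$. Number the
two alleles $1$ and $2$ in either order, and let $u_a:=\vt_a/2$ converge to
$u_a^\infty\in(0,\infty)$. Put $\Lambda_\infty(u)=\Lambda(2u)$, taken at the
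limiting parameters, if $s_\infty<\infty$, and $\Lambda_\infty(u)=\log u-u$
otherwise. If $\Lambda_\infty(u_1^\infty)>\Lambda_\infty(u_2^\infty)$, then
$\fix_1\to1$.
\end{proposition}

\begin{proof}
\emph{Step 1: Reproductive values.}
The environment jumps at the points $t_1<t_2<\cdots$ of a Poisson process of rate
one. Let $v_a$ solve, backwards in time,
\[
-\dot v_a=sv_a(1-v_a)+u_a(1-2v_a),
\]
with $v_a$ replaced by $1-v_a$ at each jump. For $l_a=\log(v_a/(1-v_a))$ this is
the contraction $-\dot l_a=s-2u_a\sinh l_a$. Imposing $l_a(T)=0$ and letting
$T\to\infty$ defines a stationary solution, which is a function of the future
environment. In reversed time it is the stationary process $p$ of an infinite
population. In particular, $s\E[v_a]=\sigma+\Lambda(\vt_a)$.

Clearly $2u_a\sinh|l_a|\le s$. Moreover, $|l_1-l_2|\le|\log(u_1/u_2)|$, because
$l_1-l_2\ge|\log(u_1/u_2)|$ implies $u_1\sinh l_1\ge u_2\sinh l_2$, and similarly
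with the indices exchanged. Therefore
\begin{equation}\label{eq:v}
v_a\ge c/s,\qquad1-v_a\ge c/s,\qquad v_1\asymp v_2,\qquad1-v_1\asymp1-v_2 .
\end{equation}
We claim that for each $\varepsilon>0$ there is $K$ such that, with probability
at least $1-\varepsilon$,
\begin{equation}\label{eq:good}
s\int_0^t(v_2-v_1)\,dr\le K-ct
\quad\text{and}\quad
\int_0^t\frac{dr}{pv_1+q(1-v_1)}\le K(1+t)\qquad\text{for all }t\ge0.
\end{equation}

\smallskip\noindent\emph{Step 2: The first bound in \eqref{eq:good}.}
If $s_\infty<\infty$, the contraction shows that $v_a$ converges, uniformly in
time and in the environment, to the solution for the limiting parameters. The
bound then follows from the ergodic theorem for that solution.

Let $s\to\infty$. Write $sv(1-v)+u_a(1-2v)=s(v_a^+-v)(v+v_a^-)$, where
$v_a^+=1-u_a/s+O(s^{-2})$ and $v_a^-=u_a/s+O(s^{-2})$. Put $t_0=0$,
$L_k=t_k-t_{k-1}$ and $D=\log((v_2+v_2^-)/(v_1+v_1^-))$. In reversed time,
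$\log(v_a+v_a^-)$ has derivative $s(v_a^+-v_a)$. Hence
\[
s\int_{t_{k-1}}^{t_k}(v_2-v_1)\,dr=s(v_2^+-v_1^+)L_k+D(t_k-)-D(t_{k-1}+).
\]
By \eqref{eq:v}, $|D|\le C$, so the integral over any part of this period is at
most $C(1+L_k)$. In reversed time, $(v_a^+-v_a)/(v_a+v_a^-)$ is at most $Cs$ and
decays at rate at least $s/2$. If $L_k,L_{k+1}\ge\delta$ for a fixed $\delta>0$,
it follows that $v_a(t_{k-1}+)=1+o(1)$ and
$v_a(t_k-)=1-v_a(t_k+)=(1+o(1))u_a/s$, uniformly. So the last display is at most
\[
(u_1^\infty-u_2^\infty+\delta)L_k+\log(u_2^\infty/u_1^\infty)+\delta
+C1_{\{L_k\wedge L_{k+1}<\delta\}}.
\]
These variables are $1$-dependent and do not depend on the index of our sequence.
Their mean is
$\Lambda_\infty(u_2^\infty)-\Lambda_\infty(u_1^\infty)+O(\delta)$, which is
negative for small $\delta$. The strong law of large numbers gives the bound.

\smallskip\noindent\emph{Step 3: The second bound in \eqref{eq:good}.}
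Let $f(p)=s/(1+sp)$. Distinguishing $v_1\le1/2$ from $v_1>1/2$ in \eqref{eq:v}
shows that the integrand is at most $C(f(p)+f(v_1))$. The drift of $p$ between
jumps is at least $spq+cq-Cp$. So for $\eta\le1/2$,
\[
G\frac1{1+sp}\le-\frac{sq(sp/2+c)}{(1+sp)^2}+C\le-cf(p)+C .
\]
Hence $\E\int_0^1f(p)\,dr\le C_1$ from every initial state. By the Markov
property, the $j$th moment of this integral is at most $j!\,C_1^j$
(Khasminskii's argument). Thus $\E\exp(\frac1{2C_1}\int_0^kf(p)\,dr)\le2^k$ for
all integers $k\ge1$. The same estimate holds for $v_1$, by the case $\eta=0$ and
time reversal. Markov's inequality and a sum over $k$ prove \eqref{eq:good}.

\smallskip\noindent\emph{Step 4: Fixation.}
Condition on the whole environment, and put $O_a=X_{a+}v_a+X_{a-}(1-v_a)$. This
process is continuous at the jump times. By \eqref{eq:sde},
\[
dO_a=s(v_a-p)O_a\,dt+dM_a,\qquad d\langle M_a\rangle\le\eta O_a\,dt,
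\]
for a martingale $M_a$. So
$\mathcal E_a(t)=O_a(t)O_a(0)^{-1}\exp(-s\int_0^t(v_a-p)\,dr)$ is a non-negative
local martingale, and
\[
R_t:=\frac{O_2(t)}{O_1(t)}
=R_0\,\frac{\mathcal E_2(t)}{\mathcal E_1(t)}\exp\Big(s\int_0^t(v_2-v_1)\,dr\Big).
\]
By \eqref{eq:v}, $R_0\le C_2$ for a constant $C_2$. Let $T$ be the time at which
$R$ reaches $K'=C_2e^{3K+1}$. Up to $T$, we have
$pv_1+q(1-v_1)\le O_1+CO_2\le C(1+K')O_1$. On the event \eqref{eq:good}, the local
martingale $\mathcal N=\int dM_1/O_1$ therefore satisfies
$\langle\mathcal N\rangle_t\le C(1+K')K\eta(1+t)$ for $t\le T$. With probability
at least $1-2e^{-K}$, both $\mathcal E_2$ and
$\exp(-\mathcal N-\frac12\langle\mathcal N\rangle)
=e^{-\langle\mathcal N\rangle}/\mathcal E_1$ stay below $e^K$ up to $T$. Then
\[
\log R_t\le\log C_2+3K-ct+C(1+K')K\eta(1+t),\qquad t\le T .
\]
For small $\eta$, this forces $T=\infty$ and $R_t\to0$. Since $X_2\le CsR$, allele
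$1$ fixes. As $\varepsilon$ is arbitrary and $K$ may be enlarged, $\fix_1\to1$.
\end{proof}

\begin{proposition}[Rare changes of the environment]\label{p:rare}
Let $N=1$, $\sigma\to\infty$, $\gamma\to0$ and $\vt_\ell\asymp\vt_h\asymp\gamma$.
Then, for some $\tilde\vt\in[\vt_\ell,\vt_h]$ depending on the parameters,
\[
\fix_h-x_0=\tfrac12x_0y_0(\vt_h-\vt_\ell)\Big(\frac\gamma{\tilde\vt}-1\Big)+o(\gamma).
\]
\end{proposition}

\begin{proof}
Put $s=2\sigma$, $g=\gamma/2$ and $u_a=\vt_a/2$, and write $u$ for the value of
the resident. Let
\[
U=X_{h+}X_{\ell-},\quad V=X_{h-}X_{\ell+},\quad
P=X_{h+}X_{\ell+},\quad R=X_{h-}X_{\ell-},\quad W=U+V .
\]
Then $xy=P+R+W$ and $Gx=s(U-V)$. With $\alpha=X_{h+}/p$ and $\beta=X_{h-}/q$, we
have $P=p^2\alpha(1-\alpha)$, $R=q^2\beta(1-\beta)$ and
$W=pq(\alpha(1-\beta)+\beta(1-\alpha))$. Hence
\begin{equation}\label{eq:PW}
qP\le pW,\qquad pR\le qW .
\end{equation}

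\smallskip\noindent\emph{Step 1: The initial state.}
In equilibrium, $\E[Gp]=0$ gives $\E[spq]=O(g)$. It follows that
$\E[spe^{-2sp}]\to0$ and $\E[e^{-2sp}+e^{-2sq}]\to1$. Next,
\[
0=\E[Ge^{-2sp}]=\E\big[-2su(1-2p)e^{-2sp}+g(e^{-2sq}-e^{-2sp})\big].
\]
So $\E[e^{-2sp}]=(1+o(1))g/(2su)$, and at time $0$,
\begin{equation}\label{eq:R0}
\E[Re^{-2sp}]=x_0y_0\E[q^2e^{-2sp}]=x_0y_0\frac g{2su}+o(1/s).
\end{equation}

\smallskip\noindent\emph{Step 2: Test functions.}
Let $k(p)=(1-e^{-2sp})/(1-e^{-2s})$ be the fixation probability of
\cite{Kimura1962}, and put
\[
\phi=\frac{k-p}{pq}=\frac kp-\frac{1-k}q
=\int_0^1\big(k'(tp)-k'(p+tq)\big)dt,\qquad
\psi=2\phi-\frac s{4+sp},\qquad
\chi=s+\frac{s^2}{(1+sp)^2}.
\]
These formulas give $|\phi'|+|\psi'|\le C\chi$ and
\begin{equation}\label{eq:phi}
\begin{gathered}
|\phi|+|\psi|\le\frac{Cs}{1+sp}\le C(se^{-2sp}+p\chi),\\
|\phi-2se^{-2sp}|\le C(1+p\chi),\qquad|\phi-1|\le2q/p+Cse^{-s}.
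\end{gathered}
\end{equation}
For $f\in\{\phi,\psi\}$, we compute
\[
G(Uf)=U\,\big(\tfrac12\partial_p^2+s\partial_p\big)(pqf)
+(u_hR+u_\ell P)f+O(gW\chi).
\]
The first term is due to resampling and selection, and the others to mutation and
the environment. The same formula holds for $V$, with $u_h$ and $u_\ell$
exchanged. We have $(\frac12\partial_p^2+s\partial_p)(pq\phi)=-s$. Since
$pq\psi=2k-p-(4+s)p/(4+sp)$, we also have
\[
\big(\tfrac12\partial_p^2+s\partial_p\big)(pq\psi)
\le-s-\frac{3s^2}{(4+sp)^2}\le-c\chi .
\]
Put $J=\I[W\chi]$ and $\varrho=\I[Re^{-2sp}]$. Apply \eqref{eq:dynkin} to
$(U-V)\phi$, which vanishes at time $0$, to $W\psi$, whose initial mean is $O(g)$
by Step~1, and to $xy$. With \eqref{eq:PW} and \eqref{eq:phi}, we get
\begin{gather}
\fix_h-x_0=(u_h-u_\ell)\,\I[\phi(R-P)]+O(gJ),\label{eq:r1}\\
J\le Cg(1+H+s\varrho),\qquad H=x_0y_0+O(J).\label{eq:r2}
\end{gather}
Resampling and selection map $Re^{-2sp}$ to $(2sp-1)Re^{-2sp}$. The mutational
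drift of $p$ is $u_-q-u_+p$, with state-dependent $u_\pm\in[u_\ell,u_h]$. Using
\eqref{eq:PW} again,
\[
G(Re^{-2sp})=-(1+2su_-+O(g))Re^{-2sp}+gP+O\big((g+1/s)W\chi\big).
\]
So by \eqref{eq:dynkin} and \eqref{eq:R0}, for some $\bar u\in[u_\ell,u_h]$,
\begin{equation}\label{eq:r3}
(1+2s\bar u+O(g))\varrho=x_0y_0\frac g{2su}+g\I[P]+o(1/s)+O\big((g+1/s)J\big).
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.}
From \eqref{eq:r3}, $s\varrho\le C(1+H+J)$. Then \eqref{eq:r2} gives $J=O(g)$,
$H=x_0y_0+o(1)$ and $\varrho=O(1/s)$. As $R\le Re^{-2sp}+2sW$, we have
$\I[R]\to0$, and hence $\I[P]=x_0y_0+o(1)$. By \eqref{eq:PW}, \eqref{eq:phi} and
\eqref{eq:r3},
\[
\I[\phi P]=x_0y_0+o(1),\qquad
\I[\phi R]=2s\varrho+o(1)=x_0y_0\,\frac{g/u+2sg}{1+2s\bar u}+o(1).
\]
The last fraction is a convex combination of $g/u$ and $g/\bar u$, so it lies in
$[g/u_h,g/u_\ell]$. Now \eqref{eq:r1} gives the claim.
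\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that the theorem fails for some $\varepsilon$. Then there is a sequence of
counterexamples with $N(\sigma+\gamma)\to\infty$. Pass to a subsequence along
which $x_0$ converges, $N\gamma$ and $\sigma/\gamma$ converge in $[0,\infty]$, and
$\vt_\ell/\vt^*\to a_\ell$, $\vt_h/\vt^*\to a_h$, where $0<a_\ell<a_h<\infty$. We
may assume one of two situations. Either $a_h\le1$, and we must show
$\fix_h>x_0$, or $a_\ell\ge1$, and we must show $\fix_h<x_0$. If $N\gamma\to0$,
the inequality for $a_h$ or $a_\ell$ is strict. In each case below we choose a
suitable unit of time.

\smallskip\noindent\emph{Case 1: $N\gamma\to0$.}
Then $N\sigma\to\infty$ and $\vt^*\sim\gamma$. In Proposition~\ref{p:rare},
$\gamma/\tilde\vt-1$ has the required sign and is bounded away from zero, and
$\vt_h-\vt_\ell\asymp\gamma$.

\smallskip\noindent\emph{Case 2: $N\gamma$ has a positive finite limit.}
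Then $\sigma/\gamma\to\infty$ and $\vt^*\sim\gamma$. Take $\gamma=2$ and apply
Theorem~\ref{T1}. By \eqref{eq:drift}, the drift of $\xi_h$ is
\[
\xi_h\xi_\ell(a_h-a_\ell)\Big(\frac1{a_h\xi_h+a_\ell\xi_\ell}-1\Big).
\]
For $0<\xi_h<1$, it is positive if $a_h\le1$ and negative if $a_\ell\ge1$.

\smallskip\noindent\emph{Case 3: $N\gamma\to\infty$ and
$\sigma/\gamma\to\lambda_\infty\in(0,\infty]$.}
Then $\vt^*/\gamma\to\Upsilon(\lambda_\infty)$, where $\Upsilon(\infty):=1$. The
function $\Lambda_\infty$ of Proposition~\ref{p:det} increases strictly up to
$\Upsilon(\lambda_\infty)$ and decreases strictly afterwards. This is
Theorem~\ref{T2} if $\lambda_\infty<\infty$, and is clear for $\log u-u$. Hence
$\fix_h\to1$ if $a_h\le1$, and $\fix_h\to0$ if $a_\ell\ge1$.

\smallskip\noindent\emph{Case 4: $N\gamma\to\infty$ and $\sigma/\gamma\to0$.}
Take $\gamma=1$. Then $\vt^*\sim\lambda=\sqrt{\sigma^2+\eta}\to0$. Since
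$\I[x^2y]+\I[xy^2]=H$, the bracket in \eqref{eq:fast} lies between
\[
H\Big(\frac{2\lambda^2}{\vt_h(\vt_h+\vt_\ell)}-1\Big)
\qquad\text{and}\qquad
H\Big(\frac{2\lambda^2}{\vt_\ell(\vt_h+\vt_\ell)}-1\Big).
\]
It is therefore at least $cH$ if $a_h\le1$, and at most $-cH$ if $a_\ell\ge1$. As
$\vt_h-\vt_\ell\asymp\lambda$, the error term in \eqref{eq:fast} is negligible.

\smallskip\noindent
In each case we reach a contradiction.
\end{proof}

\begin{remark}[The population has to be large]\label{rem:sharp}
Let $N=1$, keep $s=2\sigma$ fixed, and let $\gamma\to0$ with
$\vt_\ell\asymp\vt_h\asymp\gamma$. We use the notation of the proof of
Proposition~\ref{p:rare}. Now $H=O(1)$ by Lemma~\ref{l:fix}, and $\E[pq]=O(g)$ in
equilibrium. From $G(W\phi)=-sW+O(gxy)$ we get $\I[W]=O(g)$. By \eqref{eq:PW},
$GR=-R+O(W+gxy)$, and likewise for $P$. So \eqref{eq:r1} becomes
\[
\fix_h-x_0=(u_h-u_\ell)x_0y_0\big(k'(0)\E[q]+k'(1)\E[p]-1\big)+O(g^2),
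\]
where the expectations refer to the equilibrium. There, $\E[Gk(p)]=0$ gives
\[
\E[q]=\frac{g+uk'(1)}{2g+u(k'(0)+k'(1))}+O(g).
\]
Hence the leading term changes its sign when the resident rate is
\[
\gamma\cdot\frac{s\coth s-1}{s\coth s-(s/\sinh s)^2}.
\]
This is smaller than $\gamma$ by a constant factor, whereas \eqref{eq:star} gives
$\vt^*\sim\gamma$. The factor tends to $1$ as $s\to\infty$, in agreement with
Theorem~\ref{T3}, and to $1/2$ as $s\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Andr\'e and Godelle(2006)]{Andre2006}
Andr\'e, J.-B. and B.~Godelle (2006).
The evolution of mutation rate in finite asexual populations.
\emph{Genetics} 172, 611--626.

\bibitem[Baumdicker et~al.(2019)]{BHP2019}
Baumdicker, F., E.~Huss, and P.~Pfaffelhuber (2019).
Modifiers of mutation rate in selectively fluctuating environments.
arXiv:1909.06241.

\bibitem[Bell and Cover(1980)]{Bell1980}
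Bell, R.~M. and T.~M. Cover (1980).
Competitive optimality of logarithmic investment.
\emph{Math. Oper. Res.} 5, 161--166.

\bibitem[Ethier and Kurtz(1986)]{EthierKurtz86}
Ethier, S.~N. and T.~G. Kurtz (1986).
\emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem[Gillespie(1981)]{Gillespie1981}
Gillespie, J.~H. (1981).
Mutation modification in a random environment.
\emph{Evolution} 35, 468--476.

\bibitem[Hermisson and Pfaffelhuber(2008)]{Hermisson2008}
Hermisson, J. and P.~Pfaffelhuber (2008).
The pattern of genetic hitchhiking under recurrent mutation.
\emph{Electron. J. Probab.} 13, 2069--2106.

\bibitem[Hufton et~al.(2018)]{Hufton2018}
Hufton, P.~G., Y.~T. Lin, and T.~Galla (2018).
Phenotypic switching of populations of cells in a stochastic environment.
\emph{J. Stat. Mech.}, 023501. arXiv:1706.07789.

\bibitem[Ishii et~al.(1989)]{Ishii1989}
Ishii, K., H.~Matsuda, Y.~Iwasa, and A.~Sasaki (1989).
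Evolutionarily stable mutation rate in a periodically changing environment.
\emph{Genetics} 121, 163--174.

\bibitem[Karlin and Rinott(1980)]{KarlinRinott1980}
Karlin, S. and Y.~Rinott (1980).
Classes of orderings of measures and related correlation inequalities. I.
Multivariate totally positive distributions.
\emph{J. Multivariate Anal.} 10, 467--498.

\bibitem[Kimura(1962)]{Kimura1962}
Kimura, M. (1962).
On the probability of fixation of mutant genes in a population.
\emph{Genetics} 47, 713--719.

\bibitem[King and Masel(2007)]{King2007}
King, O.~D. and J.~Masel (2007).
The evolution of bet-hedging adaptations to rare scenarios.
\emph{Theor. Popul. Biol.} 72, 560--575.

\bibitem[Kussell and Leibler(2005)]{Kussell2005}
Kussell, E. and S.~Leibler (2005).
Phenotypic diversity, population growth, and information in fluctuating
environments. \emph{Science} 309, 2075--2078.

\bibitem[Lachmann and Jablonka(1996)]{Lachmann1996}
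Lachmann, M. and E.~Jablonka (1996).
The inheritance of phenotypes: an adaptation to fluctuating environments.
\emph{J. Theor. Biol.} 181, 1--9.

\bibitem[Leigh(1970)]{Leigh1970}
Leigh, E.~G. (1970).
Natural selection and mutability. \emph{Am. Nat.} 104, 301--305.

\bibitem[Liberman and Feldman(1986)]{Liberman1986}
Liberman, U. and M.~W. Feldman (1986).
Modifiers of mutation rate: a general reduction principle.
\emph{Theor. Popul. Biol.} 30, 125--142.

\bibitem[Liberman et~al.(2011)]{Liberman2011}
Liberman, U., J.~Van~Cleve, and M.~W. Feldman (2011).
On the evolution of mutation in changing environments: recombination and
phenotypic switching. \emph{Genetics} 187, 837--851.

\bibitem[Monmarch\'e et~al.(2024)]{Monmarche2024}
Monmarch\'e, P., S.~J. Schreiber, and \'E.~Strickler (2024).
Impacts of tempo and mode of environmental fluctuations on population growth:
slow- and fast-limit approximations of Lyapunov exponents for periodic and random
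environments. arXiv:2408.11179.

\bibitem[Pennings and Hermisson(2006)]{Pennings2006}
Pennings, P.~S. and J.~Hermisson (2006).
Soft sweeps II: molecular population genetics of adaptation from recurrent
mutation or migration. \emph{Mol. Biol. Evol.} 23, 1076--1084.

\bibitem[Wylie et~al.(2009)]{Wylie2009}
Wylie, C.~S., C.-M. Ghim, D.~Kessler, and H.~Levine (2009).
The fixation probability of rare mutators in finite asexual populations.
\emph{Genetics} 181, 1595--1612.

\end{thebibliography}
\end{document}
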